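\documentclass[12pt,reqno]{amsart}
\usepackage{fullpage,amssymb,enumerate}
\usepackage[all]{xy}
\usepackage{mathrsfs}

\newcommand{\Adual}{\widehat{A}}
\newcommand{\sheafU}{\mathscr{U}}
\newcommand{\LL}{\mathscr{L}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\G}{\mathbb{G}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\calC}{\mathcal{C}}
\newcommand{\calS}{\mathcal{S}}
\newcommand{\calT}{\mathcal{T}}
\newcommand{\HH}{\operatorname{H}}
\newcommand{\tensor}{\otimes}
\newcommand{\defi}[1]{\textsf{#1}}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\EXT}{\mathbf{Ext}}
\DeclareMathOperator{\MAP}{\mathbf{Map}}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\PIC}{\mathbf{Pic}}
\DeclareMathOperator{\Sym}{Sym}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

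\usepackage{hyperref}

\begin{document}

\title{Self cup products without cocycles}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary 18G50; Secondary 14H40, 14K15}
\keywords{Self cup product, gerbe of lifts, Weil pairing, theta characteristic}

\begin{abstract}
We give a short proof of the theorem of Poonen and Rains
that the self cup product on $\HH^1$ of an abelian sheaf
is a connecting map in nonabelian cohomology.
We also give a direct proof of their formula for the Weil pairing,
over any base scheme, using only abelian cohomology.
\end{abstract}

\maketitle

%****************************************************************************
\section{Introduction}

We give a new proof of the main theorem of B.~Poonen and E.~Rains
in~\cite{PR11}.
It concerns an abelian sheaf $M$ on any site
and a canonical central extension
\[
	1 \to M \tensor M \to \sheafU M \to M \to 1,
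\]
and it asserts that the connecting map $\HH^1(M) \to \HH^2(M \tensor M)$
is $x \mapsto x \cup x$.
(See Theorem~\ref{T:self cup}.)

Both classes are obstructions to lifting a torsor $P$ that represents $x$:
the first to $\sheafU M$,
and the second to an abelian extension built from $P$.
We observe that a solution to the second lifting problem
is already a solution to the first.
One keeps the sheaf and its map to $P$,
and changes the group action by formula~\eqref{E:new action}.
Checking that this formula defines an action is the only calculation.
The earlier proofs need either auxiliary nonabelian groups and torsors,
or a passage to \v{C}ech cohomology and back:
see Remark~\ref{R:earlier proofs}.

Poonen and Rains applied their theorem to a question of B.~Gross.
For the Jacobian $A$ of a family of curves, they showed that
\begin{equation}
\label{E:intro}
	x \cup x = x \cup c_\calT \qquad \text{for all } x \in \HH^1(A[2]),
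\end{equation}
where the products are taken with respect to the Weil pairing,
and $c_\calT$ is the class of the torsor of theta characteristics.
We prove \eqref{E:intro}, and its analogue for a self-dual homomorphism
of any abelian scheme, by a second short argument
that is independent of the first.
(See Theorems \ref{T:abelian scheme} and~\ref{T:Jacobian}.)
It consists of writing down one equivariant map
to the sheaf of functions on $P$ modulo constants.
Neither $\sheafU M$ nor quadratic forms are needed,
and the base scheme is arbitrary; in particular, $2$ need not be invertible.

%****************************************************************************
\section{Torsors and cup products}
\label{S:torsors}

Throughout this section, sheaves are sheaves on a site $\calC$,
and $\HH^i(M):=\Ext^i(\Z,M)$ for an abelian sheaf $M$.
Torsors are right torsors.
Formulas written with elements refer to local sections.

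\subsection{The cup product}
\label{S:cup product}

Let $M$ be an abelian sheaf, let $x \in \HH^1(M)$, and let
\[
	0 \to M \to E \stackrel{\alpha}\to \Z \to 0
\]
be an extension with class $x$.
Then $P:=\alpha^{-1}(1)$ is an $M$-torsor with class $x$.
A local section $p$ of $P$ gives a splitting $E = \Z p \oplus M$.
So for any abelian sheaf $M'$, the sequence
\begin{equation}
\label{E:abelian extension}
	0 \to M \tensor M' \to E \tensor M' \to M' \to 0
\end{equation}
is exact, and once $p$ is given,
\begin{equation}
\label{E:coordinates}
	\text{each section of $E \tensor M'$ is uniquely $p \tensor m' + t$
	with $m' \in M'$ and $t \in M \tensor M'$.}
\end{equation}
The connecting homomorphism $\HH^1(M') \to \HH^2(M \tensor M')$
of \eqref{E:abelian extension} is $y \mapsto x \cup y$.
This is the usual description of the cup product,
and it is the definition adopted in~\cite{PR11}.

\subsection{The connecting map}
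\label{S:connecting map}

Let $1 \to N \to G \to M \to 1$ be a central extension of sheaves of groups,
with $M$ abelian, and let $P$ be an $M$-torsor.
A \defi{lift of $P$ to $G$} over an object $V$ of $\calC$
is a $G|_V$-torsor $Q$ with a map $f \colon Q \to P|_V$
that is equivariant with respect to $G \to M$.
The lifts form a gerbe.
Its band is $N$, which acts on each lift as a subgroup of $G$.
By definition, the connecting map $\HH^1(M) \to \HH^2(N)$
sends the class of $P$ to the class of this gerbe
\cite[\S IV.3.4.1]{Gir71}.

We use two basic facts about gerbes.
If $G$ is abelian, then this map is the ordinary connecting homomorphism
\cite[Th\'eor\`eme~IV.3.4.2]{Gir71}.
A morphism of gerbes with band $N$ that induces the identity on $N$
is an equivalence, so its source and target have the same class
\cite[\S IV.2.2]{Gir71}.

\subsection{Self cup products}

For an abelian sheaf $M$, let $\sheafU M$ be the sheaf of symbols $1+m+t$,
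with $m \in M$ and $t \in M \tensor M$, under the group law
\[
	(1+m+t)(1+m'+t') := 1 + (m+m') + (m \tensor m' + t + t').
\]
The maps $t \mapsto 1+t$ and $1+m+t \mapsto m$ give the central extension
\begin{equation}
\label{E:U}
	1 \to M \tensor M \to \sheafU M \to M \to 1.
\end{equation}

\begin{theorem}[{\cite[Theorem~2.5]{PR11}}]
\label{T:self cup}
Let $M$ be an abelian sheaf on $\calC$, and let $x \in \HH^1(M)$.
The image of $x$ under the connecting map of \eqref{E:U}
is $x \cup x \in \HH^2(M \tensor M)$.
\end{theorem}

\begin{proof}
Let $P \subseteq E$ be as in Section~\ref{S:cup product}.
Then $x \cup x$ is the class of the gerbe of lifts of $P$ to $E \tensor M$.
Given such a lift $(Q,f)$, with its action written additively, define
\begin{equation}
\label{E:new action}
	q \cdot (1+m+t) := q + f(q) \tensor m + t \qquad (q \in Q).
\end{equation}
The map $f$ sends the right side to $f(q)+m$, so
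\begin{align*}
	\bigl(q \cdot (1+m+t)\bigr) \cdot (1+m'+t')
	&= q + f(q) \tensor m + t + (f(q)+m) \tensor m' + t' \\
	&= q \cdot \bigl(1 + (m+m') + (m \tensor m' + t + t')\bigr).
\end{align*}
Thus \eqref{E:new action} is an action of $\sheafU M$
for which $f$ is equivariant.
It is simply transitive, by \eqref{E:coordinates} with $p=f(q)$.
So the same pair $(Q,f)$ is a lift of $P$ to $\sheafU M$.

Formula \eqref{E:new action} is compatible with restriction
and with isomorphisms of lifts,
and it leaves the action of $M \tensor M$ unchanged.
Hence the two gerbes of lifts are equivalent, and have the same class.
\end{proof}

\begin{example}
Let $M=\F_2$ and $x=0$.
Then $Q = E \tensor M \simeq \F_2^2$ is a lift of $P$.
Under~\eqref{E:new action}, a generator of $\sheafU M \simeq \Z/4\Z$
acts on $Q$ as the $4$-cycle $(a,b) \mapsto (a+1,b+a)$.
So the two extensions need not be isomorphic, even locally,
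although their gerbes of lifts agree.
\end{example}

\begin{remark}
\label{R:earlier proofs}
Poonen and Rains gave two proofs of Theorem~\ref{T:self cup}.
The idea of comparing \eqref{E:U} with \eqref{E:abelian extension}
comes from the first.
There the comparison passes through a third central extension,
made from the fiber product $\sheafU M \times_M (E \tensor M)$
and a homomorphism from it to $\sheafU E$,
and through a torsor under the image of that homomorphism.
Formula~\eqref{E:new action} replaces all of these.

The second proof \cite[Remark~2.7]{PR11} computes a \v{C}ech coboundary.
E.~Aldrovandi and N.~Ramachandran \cite[Theorem~1.1]{AR16}
used the same method to express $x \cup y$
through a Heisenberg extension of $M \times M'$,
which they also interpreted using Eilenberg--Mac~Lane objects.
The \v{C}ech calculation is as short as the one above,
but on a general site it is only part of the proof.
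One must also pass to a site with fiber products,
represent $x$ by a cocycle,
and match the \v{C}ech formulas for the connecting map and the cup product
with their counterparts in sheaf cohomology.
The proof above needs none of these steps,
and it gives a canonical equivalence of gerbes.
\end{remark}

\subsection{Functions on a torsor}

Let $e \colon M \times M' \to N$ be a bilinear pairing of abelian sheaves,
and let $x$ and $P \subseteq E$ be as in Section~\ref{S:cup product}.
Let $\MAP(P,N)$ be the sheaf of all morphisms of sheaves of sets $P \to N$.
Since $P$ has sections locally,
the constant functions form a subsheaf isomorphic to $N$.
Define a homomorphism
\begin{align*}
	j \colon M' &\to \MAP(P,N)/N \\
	m' &\mapsto \bigl(z \mapsto e(p-z,m')\bigr),
\end{align*}
where $p$ is any local section of $P$.
A different choice of $p$ changes the function only by a constant.

\begin{lemma}
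\label{L:orthogonality}
If $y \in \HH^1(M')$ satisfies $j(y)=0$ in $\HH^1(\MAP(P,N)/N)$,
then $x \underset{e}{\cup} y = 0$ in $\HH^2(N)$.
\end{lemma}

\begin{proof}
Sending $\xi \tensor m'$ to the function
$z \mapsto e(\xi - \alpha(\xi) z, m')$
defines the middle arrow of a diagram with exact rows
\[
\xymatrix{
0 \ar[r] & M \tensor M' \ar[r] \ar[d]_{e} & E \tensor M' \ar[r] \ar[d]
	& M' \ar[r] \ar[d]^{j} & 0 \\
0 \ar[r] & N \ar[r] & \MAP(P,N) \ar[r] & \MAP(P,N)/N \ar[r] & 0.
}
\]
Taking $\xi \in M$ and $\xi \in P$ shows that the two squares commute.
So $x \underset{e}{\cup} y$ is the image of $j(y)$
under the connecting homomorphism of the bottom row.
\end{proof}

\begin{remark}
Invertible functions modulo constants are a familiar source of obstructions
in the descent theory of J.-L.~Colliot-Th\'el\`ene and J.-J.~Sansuc
\cite{CTS87}.
Lemma~\ref{L:orthogonality} is a formal statement of the same kind.
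\end{remark}

%****************************************************************************
\section{Abelian schemes}

Let $A$ be an abelian scheme over a scheme $S$.
From now on, $\calC$ is the big fppf site of $S$.
Sections \ref{S:symmetric} and~\ref{S:Weil}
recall the objects that appear in the statement of
Theorem~\ref{T:abelian scheme}.

\subsection{Symmetric line sheaves}
\label{S:symmetric}

We use the following standard facts;
see \cite[\S 8.1]{BLR90}, \cite[\S I.1]{FC90}, and \cite[\S 1]{DP94}.
For any $S$-scheme $T$, every unit on $A_T$ comes from $T$,
and $\PIC_{A/S}(T)=\Pic(A_T)/\Pic(T)$.
We write this group additively.
Let $\tau_a$ denote translation by $a \in A$.
For $L \in \PIC_{A/S}$, the formula
\begin{equation}
\label{E:phi}
	\tau_a^* L = L + \phi_L(a)
\end{equation}
defines a self-dual homomorphism $\phi_L$
from $A$ to the dual abelian scheme $\Adual \subseteq \PIC_{A/S}$.
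The map $L \mapsto \phi_L$ is additive with kernel $\Adual$,
and every self-dual homomorphism is locally of the form $\phi_L$.
We have $\phi_{[-1]^*L}=\phi_L$, and $[n]^*$ acts on $\Adual$ as $n$.
Multiplication by $2$ is an fppf covering on $A$ and on $\Adual$.

Let $\PIC^{\Sym}_{A/S}$ be the subsheaf of $\PIC_{A/S}$ fixed by $[-1]^*$.
Its intersection with $\Adual$ is $\Adual[2]$.
For a self-dual homomorphism $\lambda \colon A \to \Adual$, let
\[
	\calS_\lambda := \{ L \in \PIC^{\Sym}_{A/S} : \phi_L = \lambda \}.
\]
If $\phi_L=\lambda$, then locally $[-1]^*L-L=2y$ with $y \in \Adual$,
and then $L+y \in \calS_\lambda$.
So $\calS_\lambda$ is a torsor under $\Adual[2]$.
Let $c_\lambda \in \HH^1(\Adual[2])$ be its class.

\subsection{The Weil pairing}
\label{S:Weil}

For a line sheaf $\LL$ on $A_T$ and a point $z$ of $A_T$
with values in a $T$-scheme, write $\LL_z$ for $z^*\LL$.
Suppose that $\LL$ represents $y \in \Adual[2](T)$.
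Locally on $T$, the sheaf $[2]^*\LL$ has a nowhere vanishing section $s$;
its value $s(z)$ generates $\LL_{2z}$.
For $w \in A[2]$, the ratio $s(z+w)/s(z)$ is a unit on $A$,
so it is independent of $z$.
The \defi{Weil pairing} $e_2 \colon A[2] \times \Adual[2] \to \G_m$
is defined by
\begin{equation}
\label{E:Weil}
	s(z+w) = e_2(w,y) \, s(z)
\end{equation}
(cf.~\cite[\S 20]{Mum70}).
It is bilinear, so it equals its own inverse,
and the usual sign conventions all agree.
For $a,b \in A[2]$, let $e_2^\lambda(a,b):=e_2(a,\lambda b)$.

\subsection{The function attached to a symmetric line sheaf}

Locally on $T$, a class $L \in \PIC^{\Sym}_{A/S}(T)$
is represented by a line sheaf $\LL$ with an isomorphism
$u \colon \LL \to [-1]^*\LL$.
If $w \in A[2]$, then $-w=w$,
so $u_w \colon \LL_w \to \LL_{-w}$ is multiplication by a scalar.
Since $u$ is unique up to a unit on $T$,
the function $w \mapsto u_w$ modulo constants depends only on $L$.
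Call it $\kappa_L$.
Tensor products of isomorphisms give products of scalars,
so we have a homomorphism
\begin{align*}
	\PIC^{\Sym}_{A/S} &\to \MAP(A[2],\G_m)/\G_m \\
	L &\mapsto \kappa_L.
\end{align*}

\begin{lemma}
\label{L:kappa}
The following are equalities of functions of $w \in A[2]$ modulo constants.
\begin{enumerate}[\upshape (a)]
\item\label{I:translation}
If $L \in \PIC^{\Sym}_{A/S}$ and $b \in A[2]$,
then $\kappa_L(w+b) = \kappa_{\tau_b^*L}(w)$.
\item\label{I:Weil}
If $y \in \Adual[2]$, then $\kappa_y(w)=e_2(w,y)$.
\end{enumerate}
\end{lemma}

\begin{proof}\hfill
\begin{enumerate}[\upshape (a)]
\item
Since $\tau_b$ commutes with $[-1]$,
we may compute $\kappa_{\tau_b^*L}$ from $\tau_b^*u$,
and $(\tau_b^*u)_w=u_{w+b}$.
\item
Choose $\LL$, $u$, and $s$ for $y$ as above.
Both $u_{2z}(s(z))$ and $s(-z)$ generate $\LL_{-2z}$.
Their ratio is a unit on $A$, hence a constant $\gamma$.
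Given $w \in A[2]$, write $w=2z$ locally.
Then $-z=z+w$, so \eqref{E:Weil} gives
\[
	u_w \, s(z) = \gamma \, s(z+w) = \gamma \, e_2(w,y) \, s(z).\qedhere
\]
\end{enumerate}
\end{proof}

\begin{remark}
The normalized function $w \mapsto u_w/u_0$ is D.~Mumford's $e_*^{\LL}$,
and Lemma~\ref{L:kappa} is classical:
see \cite[\S 2]{Mum66} and \cite[\S 13.1]{Pol03}.
We included the proof because those sources work over a field.
\end{remark}

\subsection{The self cup product for the Weil pairing}

\begin{theorem}[{\cite[Theorem~3.4]{PR11}}]
\label{T:abelian scheme}
Let $\lambda \colon A \to \Adual$ be a self-dual homomorphism,
and let $x \in \HH^1(A[2])$.
Then
\[
	x \underset{e_2^\lambda}{\cup} x = x \underset{e_2}{\cup} c_\lambda
	\qquad \text{in } \HH^2(\G_m).
\]
\end{theorem}

\begin{proof}
Let $P$ be a torsor with class $x$,
and let $j$ be as in Lemma~\ref{L:orthogonality} for the pairing $e_2$.
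Define
\begin{align*}
	h \colon P \times \calS_\lambda &\to \MAP(P,\G_m)/\G_m \\
	(p,L) &\mapsto \bigl( z \mapsto \kappa_L(p-z) \bigr).
\end{align*}
For $b \in A[2]$ and $y \in \Adual[2]$,
Lemma~\ref{L:kappa} and \eqref{E:phi} give, as functions of $z$ modulo constants,
\[
	\kappa_{L+y}(p-z+b)
	= \kappa_{L+y+\lambda b}(p-z)
	= \kappa_L(p-z) \; e_2(p-z, \, y+\lambda b).
\]
That is, $h(p+b,L+y) = h(p,L) \, j(y+\lambda b)$.
So $h$ maps the torsor $P \times \calS_\lambda$, of class $(x,c_\lambda)$,
to the trivial torsor,
equivariantly for the homomorphism $(b,y) \mapsto j(y+\lambda b)$.
Hence $j$ kills $c_\lambda + \lambda(x)$.
By Lemma~\ref{L:orthogonality},
\[
	0 = x \underset{e_2}{\cup} \bigl(c_\lambda + \lambda(x)\bigr)
	  = x \underset{e_2}{\cup} c_\lambda + x \underset{e_2^\lambda}{\cup} x.
\]
Since $2x=0$, the two terms on the right are equal.
\end{proof}

\begin{remark}
Poonen and Rains deduced Theorem~\ref{T:abelian scheme}
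from Theorem~\ref{T:self cup}.
Their deduction also uses
the universal property of $(\sheafU M)^{\mathrm{ab}} \tensor \F_2$,
W.~Waterhouse's theorem that $\EXT^1(A[2],\G_m)=0$,
a comparison of the connecting map with Yoneda and evaluation products,
and the fact that $e_*^{\LL}$ is a quadratic refinement of the Weil pairing.
None of these five results is used above.
The last is a consequence of Lemma~\ref{L:kappa}.
\end{remark}

\subsection{Application to Jacobians}

Let $X \to S$ be smooth and proper,
with geometric fibers that are integral curves of genus $g$.
Let $A:=\PIC^0_{X/S}$, let $J:=\PIC^{g-1}_{X/S}$,
and let $\omega \in \PIC^{2g-2}_{X/S}(S)$ be the canonical class.
For $\xi \in J$, define $\tau_\xi \colon A \to J$ by $a \mapsto \xi+a$.
Let $\Theta$ be the class of the theta divisor on $J$ (zero if $g=0$).
We need two classical properties of $\Theta$.
\begin{enumerate}[\upshape (i)]
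\item\label{I:polarization}
The homomorphism $\phi_{\tau_\xi^*\Theta}$ is independent of $\xi$,
and descends to the canonical principal polarization
$\lambda \colon A \to \Adual$
\cite[\S 9.4, Proposition~4 and its proof]{BLR90}.
\item\label{I:Riemann-Roch}
The involution $\iota \colon \xi \mapsto \omega-\xi$ of $J$ fixes $\Theta$.
\end{enumerate}
Property~\eqref{I:Riemann-Roch} is clear if $g \le 1$.
For $g \ge 2$, it holds on geometric fibers
since $h^0(\xi)=h^0(\omega-\xi)$ by Riemann--Roch.
So $\iota^*\Theta-\Theta$ is a section of $\PIC^0_{J/S} \simeq \Adual$
vanishing at all geometric points, and it is zero if $S$ is reduced.
The general case follows by base change,
because the moduli stack of curves is smooth over $\Z$.

The \defi{theta characteristics} form an $A[2]$-torsor
$\calT:=\{\vartheta \in J : 2\vartheta=\omega\}$.
Let $c_\calT \in \HH^1(A[2])$ be its class.

\begin{theorem}[{\cite[Theorem~3.9]{PR11}}]
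\label{T:Jacobian}
We have $c_\lambda=\lambda(c_\calT)$, and every $x \in \HH^1(A[2])$ satisfies
\[
	x \underset{e_2^\lambda}{\cup} x = x \underset{e_2^\lambda}{\cup} c_\calT
	\qquad \text{in } \HH^2(\G_m).
\]
\end{theorem}

\begin{proof}
If $\vartheta \in \calT$,
then $\iota \circ \tau_\vartheta = \tau_\vartheta \circ [-1]$,
so $\tau_\vartheta^*\Theta \in \calS_\lambda$
by \eqref{I:polarization} and~\eqref{I:Riemann-Roch}.
For $b \in A[2]$, equation~\eqref{E:phi} gives
$\tau_{\vartheta+b}^*\Theta = \tau_\vartheta^*\Theta + \lambda b$.
Thus $\vartheta \mapsto \tau_\vartheta^*\Theta$
is a map of torsors $\calT \to \calS_\lambda$ over $\lambda$,
so $c_\lambda=\lambda(c_\calT)$.
Substitute this into Theorem~\ref{T:abelian scheme}.
\end{proof}

\begin{remark}
This last passage from abelian schemes to Jacobians,
including the justification of~\eqref{I:Riemann-Roch},
follows Poonen and Rains \cite[\S\S 3.6--3.7]{PR11}.
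The map $h$ in the proof of Theorem~\ref{T:abelian scheme}
is modeled on their map of torsors.
\end{remark}

\end{document}
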